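\documentclass[amsmath,amssymb,aps]{revtex4-2}

\usepackage{amsthm}
\usepackage{hyperref}
\usepackage[capitalise]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\title{On Travelling Waves in the Finite Population Spatial Replicator with an Arbitrary Skew-Symmetric Game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Griffin showed that the finite population spatial replicator equation has travelling waves when the payoff matrix is skew-symmetric and $2\times2$, and asked whether they exist for larger matrices. We prove that every non-zero skew-symmetric matrix admits waves in which all strategies are present, and we find sharp speed thresholds. When the total population is a constant plus an exponential, any two rest points of the game are joined by a wave exactly when the speed is at least twice the square root of their largest mutual invasion rate. For a game with a unique Nash equilibrium, the minimal speed of waves containing the equilibrium strategies is an explicit min--max. For the Volterra lattice on an odd cycle of length $n$ it equals $\sqrt{32/(n^2-1)}$. The main tool is a function of the strategy proportions that is a subsolution of a scalar Fisher-KPP equation. We also prove Griffin's two conjectures on finite intervals.
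\end{abstract}

\maketitle

\section{Introduction}
The equation
\begin{equation}
\frac{\partial u}{\partial t}=ru(1-u)+\frac{\partial^2u}{\partial x^2}
\label{eqn:Fisher}
\end{equation}
of Fisher \cite{F37} and Kolmogorov, Petrovsky and Piskunov \cite{KPP37} has fronts with values in $[0,1]$ precisely for speeds $|c|\geq2\sqrt r$. It is the simplest case of the spatial replicator equation studied by Vickers \cite{V91}. Durrett and Levin \cite{DL94}, and later Griffin, Mummah and deForest \cite{GMD21}, derived a version in which the total population varies and its gradient transports the strategies. Griffin \cite{G23} analysed this version for a skew-symmetric $2\times2$ game and an exponential population. He showed that it has the waves of \cref{eqn:Fisher} with their direction reversed, including the closed form wave of Ablowitz and Zeppetella \cite{AZ79}. He asked whether any waves exist for $n\times n$ skew-symmetric games with $n>3$.

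With more than two strategies there is in general no comparison principle, and existing results concern particular games. Periodic waves have been obtained from Hopf bifurcations for biased rock-paper-scissors \cite{GMD21}, for higher order interactions \cite{GFW24} and for biased $5$- and $6$-cycles \cite{VG26}. These games are not given by skew-symmetric matrices, and Visomirski and Griffin \cite{VG26} suggest that the waves disappear at zero bias. Hutson, Mischaikow and Vickers \cite{HMV00} constructed three-strategy waves in an infinite population using the Conley index. For the related predator-prey systems, fronts have been found by shooting \cite{D83} and by upper and lower solutions under conditions on the coefficients \cite{CGG21}. We know of no earlier result that covers all skew-symmetric games.

Our aim is to answer Griffin's question for every skew-symmetric matrix and every travelling population profile, with exact speeds. \cref{thm:Ends} gives necessary and sufficient conditions for waves with prescribed end states. \cref{thm:Minimal} gives the minimal speed. \cref{thm:Every} shows that, above a sharp threshold, every mixture of strategies lies on a wave. All three include the critical speed. We use two standard tools. One is passage to the limit from bounded intervals \cite{BNS85}. The other is the relative entropy, the classical Lyapunov function of the replicator \cite{AL84,HS98}, whose analogues are often applied to wave profiles (see \cite{CGG21,SX26}). The step that appears to be new is to centre the entropy at an \emph{unstable} rest point. A function of it is then a Fisher-KPP subsolution, which replaces the comparison principle.

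We reduce the wave problem to two systems of ordinary differential equations in \cref{sec:Model}. The three theorems are proved and illustrated in \cref{sec:TW}. The conjectures of \cite{G23} are treated in \cref{sec:Finite}, and open questions are collected in \cref{sec:Conclusion}.

\section{Model Derivation}\label{sec:Model}
Let $A=(a_{ij})$ be a non-zero skew-symmetric $n\times n$ matrix, and put $a=\max_{i,j}a_{ij}$. Let $\Delta\subset\mathbb R^n$ be the unit simplex, with vertices $e_i$. Since $u^TAu=0$, the one-dimensional model of \cite{GMD21} for proportions $u\in\Delta$ and total population $M>0$ is
\begin{equation}
\left\{
\begin{aligned}
\frac{\partial u_i}{\partial t}&=u_i(Au)_i+\frac2M\frac{\partial M}{\partial x}\frac{\partial u_i}{\partial x}+\frac{\partial^2u_i}{\partial x^2},\\
\frac{\partial M}{\partial t}&=\frac{\partial^2M}{\partial x^2}.
\end{aligned}
\right.
\label{eqn:PDE}
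\end{equation}
We have scaled the diffusion constant to one. For a diffusion constant $k$, all speeds below are multiplied by $\sqrt k$.

A point $q\in\Delta$ is a \emph{rest point} if $(Aq)_i=0$ for all $i\in\supp q$. Strategy $j$ \emph{invades} $q$ if $(Aq)_j>0$. For a set $S\supseteq\supp q$ of strategies, define
\begin{equation*}
c(q,S)=2\sqrt{\max_{i\in S}\,(Aq)_i}.
\end{equation*}
A point $p\in\Delta$ is a \emph{Nash equilibrium} if $Ap\leq0$. It is then a rest point. By Tucker's theorem \cite{T56}, every skew-symmetric matrix has a Nash equilibrium that is \emph{strictly complementary}, meaning that $(Ap)_i<0$ whenever $p_i=0$. The game \emph{restricted to $S$} is given by the corresponding principal submatrix.

A \emph{travelling wave} is a solution of \cref{eqn:PDE} in which $u$ and $M$ depend only on $z=x-ct$. Reflecting $x$, we may take $c\geq0$. There are only constant waves when $c=0$ (see the remark after \cref{lem:Wake}), so we assume $c>0$. The equation $M''+cM'=0$ gives
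\begin{equation*}
M=B+Ce^{-cz},\qquad B,C\geq0,\quad B+C>0.
\end{equation*}
Put $\mu=c/2$ and $\phi=e^{\mu z}M$. Then $\phi''=\mu^2\phi$, and the profile solves
\begin{equation}
\LL u_i+u_i(Au)_i=0,\qquad \LL f=f''+2\frac{\phi'}{\phi}f'.
\label{eqn:Profile}
\end{equation}
For any $f$ we have $(\phi f)''=\phi(\LL f+\mu^2f)$. Thus $\psi_i=\phi u_i$ satisfies
\begin{equation}
\psi_i''=\left[\mu^2-(Au)_i\right]\psi_i.
\label{eqn:Psi}
\end{equation}

Up to translating $z$ and multiplying $\phi$ by a constant, there are three cases. If $C=0$, the population is uniform and $\phi=e^{\mu z}$. If $B=0$, then $\phi=e^{-\mu z}$. This is the case studied in \cite{G23}, and $z\mapsto-z$ turns it into the first. The reversal of direction found there therefore holds for every game. If $B,C>0$, then $\phi=\cosh\mu z$. It remains to study
\begin{equation*}
\text{type I:}\quad \phi=e^{\mu z},\qquad\qquad\text{type II:}\quad\phi=\cosh\mu z.
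\end{equation*}
Type II describes a dense population advancing into a uniform one. Its profile equation is invariant under $z\mapsto-z$. From now on, a \emph{solution} is a $\Delta$-valued solution of \cref{eqn:Profile} on an interval, and a \emph{wave} is a solution on $\mathbb R$. The \emph{support} of a solution is the set of $i$ with $u_i\not\equiv0$.

\section{Travelling Wave Solutions}\label{sec:TW}
\subsection{Reduction to a Scalar Inequality}
We begin with two elementary lemmas.

\begin{lemma}\label{lem:Basic}
Let $u$ be a solution.
\begin{enumerate}
\item[(a)] If $i\in\supp u$, then $u_i>0$ in the interior of the interval. At distance at least $1$ from the endpoints, $y_i=u_i'/u_i$ is bounded in terms of $a$ and $c$.
\item[(b)] Any sequence of solutions on intervals exhausting $\mathbb R$ has a subsequence converging in $C^2_{\rm loc}$ to a wave. The same holds for translates $u(\cdot+z_k)$ of a wave with $z_k\to+\infty$, and the limit is then of type I.
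\item[(c)] Suppose $u$ is a wave and, for every $\epsilon>0$, stays within $\epsilon$ of $q$ on arbitrarily long intervals. Then $q$ is a rest point and $c\geq c(q,\supp u)$.
\end{enumerate}
\end{lemma}
\begin{proof}
An interior zero of $\psi_i\geq0$ is a double zero, which forces $\psi_i\equiv0$ by \cref{eqn:Psi}. With $K^2=\mu^2+a$ we have $\psi_i''\leq K^2\psi_i$. Variation of constants gives
\begin{equation*}
0\leq\psi_i(z\pm1)\leq\psi_i(z)\cosh K\pm\psi_i'(z)K^{-1}\sinh K.
\end{equation*}
Hence $|y_i|\leq K\coth K+\mu$, which proves (a). \cref{eqn:Profile} now bounds $u''$ and $u'''$. Part (b) follows from the Arzel\`a--Ascoli theorem and the fact that $\phi'/\phi\to\mu$ at $+\infty$.

In (c), suitable translates converge in $C^2_{\rm loc}$ to the constant $q$, so $q$ is a rest point. Suppose $(Aq)_i>\mu^2$ for some $i\in\supp u$. Then the coefficient in \cref{eqn:Psi} is below a fixed negative number on arbitrarily long intervals. Sturm's comparison theorem gives a zero of $\psi_i$, contradicting (a).
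\end{proof}

\begin{lemma}\label{lem:BVP}
Let $X=C([-L,L],\Delta)$ and let $\xi_\pm:X\to\Delta$ be continuous. There is a solution on $[-L,L]$ with $u(\pm L)=\xi_\pm(u)$.
\end{lemma}
\begin{proof}
Given $w\in X$, solve the linear problems
\begin{equation*}
-\LL u_i+au_i=w_i\left[a+(Aw)_i\right],\qquad u(\pm L)=\xi_\pm(w).
\end{equation*}
The right-hand sides are non-negative and sum to $a$. The maximum principle gives $u_i\geq0$ and $\sum_iu_i=1$. The map $w\mapsto u$ is a continuous compact map of $X$ into itself, so Schauder's theorem applies.
\end{proof}

For a rest point $q$ and $u\in\Delta$, define
\begin{equation*}
P_q(u)=\prod_{i\in\supp q}\left(\frac{u_i}{q_i}\right)^{q_i},\qquad V_q(u)=1-P_q(u).
\end{equation*}
Thus $-\log P_q$ is the relative entropy of $q$ with respect to $u$. We have
\begin{equation}
\sum_{i\notin\supp q}u_i\leq V_q(u)\leq1,\qquad \lVert u-q\rVert_1\leq2\sqrt{V_q(u)}.
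\label{eqn:Distance}
\end{equation}
The first inequality is the weighted arithmetic--geometric mean inequality. The last is due to Bretagnolle and Huber \cite{BH79}: if $\sigma=\sum_i\sqrt{q_iu_i}$, then $\sqrt{P_q}\leq\sigma$, and Cauchy--Schwarz gives $\lVert u-q\rVert_1^2\leq4(1-\sigma^2)$. The next lemma is the key to all of our sharp bounds.

\begin{lemma}\label{lem:Key}
Let $q$ be a rest point and $u$ a solution with $\supp q\subseteq\supp u\subseteq S$. Put $\rho_i=(Aq)_i$ and $\rho=\max_{i\in S}\rho_i$, and let $J$ be the set of strategies in $S$ that invade $q$. Write $P=P_q(u)$, $V=1-P$ and $\Psi=\phi V$. In the interior of the interval,
\begin{gather}
\LL\log P=u^TAq-\sum_{i\in\supp q}q_iy_i^2,\label{eqn:Entropy}\\
\LL V+\rho V(1-V)\geq0,\label{eqn:Sub}\\
\Psi''\geq\mu^2\Psi-\sum_{j\in J}\rho_j\psi_j\geq(\mu^2-\rho)\Psi.\label{eqn:Convex}
\end{gather}
In particular, $\Psi$ is convex if $c\geq c(q,S)$, and $\LL P\leq0$ if $J$ is empty.
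\end{lemma}
\begin{proof}
\cref{eqn:Profile} gives $\LL\log u_i=-(Au)_i-y_i^2$. Multiplying by $q_i$, summing and using $-q^TAu=u^TAq$ gives \cref{eqn:Entropy}. By Jensen's inequality,
\begin{equation*}
\LL P=P\Big[u^TAq-\sum_iq_iy_i^2+\Big(\sum_iq_iy_i\Big)^2\Big]\leq P\sum_{j\in J}\rho_ju_j.
\end{equation*}
Since $J$ is disjoint from $\supp q$, \cref{eqn:Distance} gives $\sum_{j\in J}\rho_ju_j\leq\rho V$. This proves \cref{eqn:Sub}. Using also $P\leq1$ and $\Psi''=\mu^2\Psi+\phi\LL V$ gives \cref{eqn:Convex}.
\end{proof}

\subsection{Waves with Prescribed End States}
Fix a rest point $q$, a set $S\supseteq\supp q$ and a speed $c\geq c(q,S)$, and keep the notation of \cref{lem:Key}. For $j\in J$, let
\begin{equation*}
\kappa_j=\sqrt{\mu^2-\rho_j}\in[0,\mu),\qquad \omega_j(z)=\frac{\sinh\kappa_jz}{\kappa_j},
\end{equation*}
with $\omega_j(z)=z$ if $\kappa_j=0$. Then $\omega_j/\phi$ solves the equation for $u_j$ linearized at $q$. Choose amplitudes $\theta_j>0$ and set
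\begin{equation}
\xi_L=q+\sum_{j\in J}\frac{\theta_j\omega_j(L)}{\phi(L)}(e_j-q).
\label{eqn:Data}
\end{equation}
This point lies in $\Delta$ for large $L$. Invaders may feed on one another and so grow much faster than their rates $\rho_j$ suggest. We show that this cannot drive the front away to $+\infty$.

\begin{lemma}\label{lem:Tail}
For each large $L$, let $u^L$ be a solution on $[0,L]$ with support in $S$ and $u^L(L)=\xi_L$. Every locally uniform limit $u$ of these solutions along a sequence $L\to\infty$ satisfies
\begin{equation}
u(z)\to q\quad\text{and}\quad\frac{\phi(z)u_j(z)}{\omega_j(z)}\to\theta_j\quad(j\in J)\qquad\text{as }z\to+\infty.
\label{eqn:Tail}
\end{equation}
\end{lemma}
\begin{proof}
We drop the superscript $L$. For large $L$ the support contains $\supp q$, so \cref{lem:Key} applies. Let $\Omega=\sum_{j\in J}\theta_j\omega_j$. By \cref{eqn:Data}, $\psi_j(L)=\theta_j\omega_j(L)$ and $\Psi(L)=\Omega(L)$. Fix $\delta\in(0,\mu/2)$ with $\delta<\mu-\kappa_j$ for all $j\in J$. There is a constant $K_0>0$ such that $\Omega(z)\leq K_0\phi(z)e^{-\delta z}$ for $z\geq0$.

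\emph{Step 1: a linear estimate.} Suppose $0\leq z_1<L$ and
\begin{equation}
2a\int_{z_1}^L(s-z_1)\sqrt{V(s)}\,ds\leq\eta\leq\tfrac13.
\label{eqn:Small}
\end{equation}
For $j\in J$, let $h_j\geq0$ solve $h_j''=\kappa_j^2h_j$ on $[z_1,L]$ with the same boundary values as $\psi_j$. We claim that
\begin{equation}
|\psi_j-h_j|\leq\tfrac32\eta h_j\quad\text{on }[z_1,L].
\label{eqn:Linear}
\end{equation}
Let $g$ be the Dirichlet Green's function of $-d^2/dz^2+\kappa_j^2$ on $[z_1,L]$. By \cref{eqn:Psi}, $\psi_j=h_j+G\psi_j$, where
\begin{equation*}
Gf(z)=\int_{z_1}^Lg(z,s)\big(A(u(s)-q)\big)_j\,f(s)\,ds.
\end{equation*}
By \cref{eqn:Distance}, the middle factor is at most $2a\sqrt{V(s)}$ in absolute value. We have $0\leq g(z,s)\leq g(s,s)\leq s-z_1$. The maximum principle on each side of $s$ also gives $g(z,s)h_j(s)\leq g(s,s)h_j(z)$. Hence $G$ has norm at most $\eta$ on $C[z_1,L]$, and $|G^kh_j|\leq\eta^kh_j$. Summing the Neumann series proves \cref{eqn:Linear}.

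\emph{Step 2: uniform decay.} Let $m$ be the maximum of $V(z)e^{\delta z}$ on $[0,L]$, attained at $z_0$. We show that $m$ is bounded independently of $L$. Since $z_0\geq\delta^{-1}\log m$, we may assume that $m>K_0$, that $z_0>0$ and that $\phi'(z_0)\geq2\delta\phi(z_0)$. Then $z_0<L$, so $V'(z_0)=-\delta V(z_0)$ and $\Psi'(z_0)\geq\delta\Psi(z_0)$. For $0\leq s\leq L-z_0$, convexity of $\Psi$ and the bound $\phi'\leq\mu\phi$ give
\begin{equation}
\Psi(z_0+s)\geq(1+\delta s)\Psi(z_0),\qquad\Omega(z_0+s)\leq\frac{K_0e^{\mu s}}{m}\Psi(z_0).
\label{eqn:Growth}
\end{equation}
The choice of $z_0$ also gives $V(z_0+s)\leq V(z_0)e^{-\delta s}\leq e^{-\delta s}$. Fix $R>0$ with $2a\int_0^\infty se^{-\delta(R+s)/2}ds\leq\frac13$, and put $s_0=R+\frac32e^{\mu R}/\delta$. Neither number depends on $L$.

If $L-z_0\leq s_0$, then \cref{eqn:Growth} and $\Psi(L)=\Omega(L)$ give $m\leq K_0e^{\mu s_0}$.

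Otherwise, \cref{eqn:Small} holds with $z_1=z_0+R$ and $\eta=\frac13$. The maximum principle gives $h_j\leq\psi_j(z_1)+\theta_j\omega_j$, so $\psi_j\leq\frac32[\psi_j(z_1)+\theta_j\omega_j]$ on $[z_1,L]$. Let $\bar\Psi=\frac32[\Psi(z_1)+\Omega]$. Since $\rho_j\leq\mu^2$ and $\sum_{j\in J}\psi_j(z_1)\leq\Psi(z_1)$,
\begin{equation*}
\bar\Psi''-\mu^2\bar\Psi=-\tfrac32\mu^2\Psi(z_1)-\tfrac32\sum_{j\in J}\rho_j\theta_j\omega_j\leq-\sum_{j\in J}\rho_j\psi_j\leq\Psi''-\mu^2\Psi.
\end{equation*}
As $\bar\Psi\geq\Psi$ at both endpoints, $\bar\Psi\geq\Psi$ on $[z_1,L]$. Evaluate this at $z_0+s_0$, using \cref{eqn:Growth} and $\Psi(z_1)\leq e^{\mu R}\Psi(z_0)$. The result is
\begin{equation*}
1+\delta s_0\leq\tfrac32e^{\mu R}+\tfrac32K_0e^{\mu s_0}/m.
\end{equation*}
Hence $m\leq\frac32K_0e^{\mu s_0}$.

\emph{Step 3: the limit.} Step 2 and \cref{eqn:Distance} show that the limit tends to $q$. Given $\eta\in(0,\frac13]$, Step 2 also provides a $z_1$ for which \cref{eqn:Small} holds for all large $L$. Along the sequence $L\to\infty$,
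\begin{equation*}
h_j(z)\to\psi_j(z_1)e^{-\kappa_j(z-z_1)}+\theta_je^{\kappa_jz_1}\omega_j(z-z_1).
\end{equation*}
The right-hand side divided by $\omega_j(z)$ tends to $\theta_j$ as $z\to\infty$. By \cref{eqn:Linear}, the limit satisfies $\limsup_{z\to\infty}|\psi_j/\omega_j-\theta_j|\leq\frac32\eta\theta_j$. Since $\eta$ is arbitrary, the proof is complete.
\end{proof}

\begin{theorem}\label{thm:Ends}
Let $A$ be skew-symmetric and $c>0$.
\begin{enumerate}
\item[(a)] Let $q$ be a rest point, and let $S$ consist of $\supp q$ and any set of strategies that invade $q$. A type I wave with support $S$ and $u(+\infty)=q$ exists if and only if $c\geq c(q,S)$.
\item[(b)] Let $q^-$ and $q^+$ be any rest points. Let $S$ consist of their supports and any set of strategies, each of which invades $q^-$ or $q^+$. A type II wave with support $S$ and $u(\pm\infty)=q^\pm$ exists if and only if $c\geq\max\{c(q^-,S),c(q^+,S)\}$.
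\end{enumerate}
The positive amplitudes in \cref{eqn:Tail} can be prescribed arbitrarily, at both ends in case (b).
\end{theorem}
\begin{proof}
Necessity is \cref{lem:Basic}(c). For sufficiency, apply \cref{lem:BVP} to the game restricted to $S$. In case (a), take $u(-L)=q$ and $u(L)=\xi_L$. In case (b), take for $u(\pm L)$ the points given by \cref{eqn:Data} for $q^\pm$. By \cref{lem:Basic}(b), a subsequence converges to a wave. \cref{lem:Tail}, applied also to $u(-z)$ in case (b), gives the limits and the amplitudes. These show that every strategy in $S$ is present.
\end{proof}

Any wave joining $q^-$ to $q^+$ contains both supports. Part (b) therefore gives the exact set of speeds for every pair: a type II wave joins $q^-$ to $q^+$ if and only if
\begin{equation*}
\frac{c^2}{4}\geq(Aq^+)_i\quad\text{for all }i\in\supp q^-\qquad\text{and}\qquad\frac{c^2}{4}\geq(Aq^-)_i\quad\text{for all }i\in\supp q^+.
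\end{equation*}
Biologically, an advancing population can replace any resident rest point by any other, however unfit, provided that it moves at least as fast as the Fisher speed of each mutual invasion.

The restriction on $S$ in part (a) cannot simply be dropped. If $c\geq2\sqrt a$ and $u$ is of type I, each $\psi_i$ with $i\in\supp u$ is convex and tends to $0$ at $-\infty$, so it is increasing. If $u(+\infty)=q$ and $(Aq)_i<0$, then \cref{eqn:Psi} makes $\psi_i$ grow faster than $e^{\mu z}$, which is impossible.

\subsection{The Minimal Speed}
We next identify the state that a type I wave leaves behind.

\begin{lemma}\label{lem:Wake}
Let $u$ be a type I wave, and restrict the game to $\supp u$. For every Nash equilibrium $p$, the function $P_p(u)$ is non-increasing. Moreover, $u(-\infty)$ exists and is a Nash equilibrium.
\end{lemma}
\begin{proof}
Write $P=P_p(u)$. By \cref{lem:Key}, $e^{cz}P'$ is non-increasing. It tends to $0$ at $-\infty$ because $P'$ is bounded. Hence $P'\leq0$.

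Now take $p$ strictly complementary, with support $T$, and put $H_p=-\log P_p(u)$. \cref{eqn:Entropy} reads
\begin{equation}
H_p''+cH_p'=\sum_{i\in T}p_iy_i^2+\sum_{i\notin T}|(Ap)_i|\,u_i.
\label{eqn:Dissipation}
\end{equation}
Both $H_p$ and $H_p'$ are bounded on $(-\infty,0]$. Therefore $y_i^2$ for $i\in T$ and $u_i$ for $i\notin T$ are integrable there. These functions have bounded derivatives, since $y_i'=-y_i^2-cy_i-(Au)_i$, so they tend to $0$ at $-\infty$. In particular, $u'\to0$.

Let $w$ be a limit point of $u$ at $-\infty$. It is a rest point by \cref{lem:Basic}(c). Its support is $T$, because $H_p$ is bounded and $u_i\to0$ for $i\notin T$. For $H_w=-\log P_w(u)$, \cref{eqn:Entropy} gives
\begin{equation*}
H_w''+cH_w'=\sum_{i\in T}w_iy_i^2-\sum_{i\notin T}(Aw)_iu_i.
\end{equation*}
The right-hand side is integrable at $-\infty$, and $H_w'\to0$. So $H_w$ has a limit, which must be $0$. Thus $u(-\infty)=w$.

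Finally, suppose $(Aw)_i>0$. Then $i\notin T$, and near $-\infty$ the function $e^{cz}u_i'$ decreases strictly from the limit $0$. Hence $u_i'<0$ there, which contradicts $0<u_i\to0$.
\end{proof}

When $c=0$, the population is constant and $P_p(u)$ is concave and bounded, hence constant. \cref{eqn:Dissipation} then shows that $u$ is constant, as claimed in \cref{sec:Model}.

\begin{theorem}\label{thm:Minimal}
Let $A\neq0$ be skew-symmetric and $c>0$.
\begin{enumerate}
\item[(a)] A non-constant type I wave exists if and only if $0<(Aq)_j\leq c^2/4$ for some rest point $q$ and some strategy $j$.
\item[(b)] Suppose $A$ has a unique Nash equilibrium $p$, with support $T$. Let
\begin{equation}
c_*=2\sqrt{\rho_*},\qquad\rho_*=\min_{\substack{q\ \text{\rm rest point}\\ q\neq p}}\ \max_{i\in T}\,(Aq)_i.
\label{eqn:MinSpeed}
\end{equation}
The minimum is attained and positive. For each of the two types, a non-constant wave whose support contains $T$ exists if and only if $c\geq c_*$. It can be chosen with $u(-\infty)=p$.
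\end{enumerate}
\end{theorem}
\begin{proof}
For a wave $u$ of either type, let $w$ be a limit of translates towards $+\infty$, and let $\bar q=w(-\infty)$. This exists by \cref{lem:Basic}(b) and \cref{lem:Wake}. Then $u$ stays arbitrarily close to $\bar q$ on arbitrarily long intervals tending to $+\infty$. By \cref{lem:Basic}(c), $\bar q$ is a rest point and
\begin{equation}
(A\bar q)_i\leq c^2/4\quad\text{for all }i\in\supp u.
\label{eqn:Leading}
\end{equation}

(a) Let $u$ be of type I. If no strategy in $\supp u$ invades $\bar q$, then $P_{\bar q}(u)$ is non-increasing and has upper limit $1$ at $+\infty$. This forces $u\equiv\bar q$. Necessity therefore follows from \cref{eqn:Leading}. Sufficiency is \cref{thm:Ends}(a) with $S=\supp q\cup\{j\}$.

(b) By uniqueness, $p$ is strictly complementary. If $q\in\Delta$ satisfies $(Aq)_i\leq0$ for all $i\in T$, then $(1-\epsilon)p+\epsilon q$ is a Nash equilibrium for small $\epsilon>0$, so $q=p$. In particular, $p$ is the only rest point whose support contains $T$. The other rest points are thus exactly those with $P_p(q)=0$. They form a non-empty compact set on which $\max_{i\in T}(Aq)_i>0$. This proves the first assertion.

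Let $u$ be a non-constant wave with $T\subseteq\supp u$. Write $P=P_p(u)$ and choose $z_0$ with $P(z_0)<1$. We may assume $P'(z_0)\leq0$, by \cref{lem:Wake} for type I and by reflection for type II. Since $\phi^2P'$ is non-increasing, $P\leq P(z_0)<1$ on $[z_0,\infty)$. Hence $\bar q\neq p$, and \cref{eqn:Leading} gives $c\geq c_*$.

Conversely, let $c\geq c_*$ and let $q$ attain the minimum in \cref{eqn:MinSpeed}. Put $S=T\cup\supp q$, so that $c(q,S)=c_*$ and $c(p,S)=0$. For type II, apply \cref{thm:Ends}(b) with $q^-=p$ and $q^+=q$.

For type I, take a continuous $\chi:[0,1]\to[0,1]$ that equals $1$ on $[0,\frac13]$ and $0$ on $[\frac23,1]$. \cref{lem:BVP}, applied to the game restricted to $S$, gives a solution with
\begin{equation*}
u(-L)=p,\qquad u(L)=\tau p+(1-\tau)q,\qquad\tau=\chi\big(P_p(u(0))\big).
\end{equation*}
Suppose $P_p(u(0))\leq\frac13$. Then $u(\pm L)=p$, and $\LL P_p(u)\leq0$ forces $P_p(u)\equiv1$, a contradiction. Suppose instead $P_p(u(0))\geq\frac23$. Then $u(L)=q$. The function $e^{\mu z}V_q(u)$ is convex, vanishes at $L$ and is at most $e^{-\mu L}$ at $-L$. Hence $V_q(u(0))\leq e^{-\mu L}$. For large $L$ this contradicts $P_p(q)=0$, by \cref{eqn:Distance}.

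Letting $L\to\infty$, we obtain a wave with $\frac13\leq P_p(u(0))\leq\frac23$. Its support contains $T$. It is not constant, because $P_p$ takes only the values $0$ and $1$ at rest points. By \cref{lem:Wake}, $u(-\infty)$ is a rest point with $P_p\geq\frac13$, so $u(-\infty)=p$.
\end{proof}

The hypothesis of part (b) holds for almost every $A$. Indeed, if $T$ is the support of a strictly complementary equilibrium $p$, then $p^TAp'=-p'^TAp$ shows that every equilibrium $p'$ is supported in $T$ and is a null vector of the game restricted to $T$. That null space is one-dimensional when all principal minors of even order are non-zero.

\subsection{Waves Containing Every Strategy}
The next result needs no assumption on the equilibria.

\begin{theorem}\label{thm:Every}
Fix either type. Every $\xi\in\Delta$ is the value $u(0)$ of a wave of speed $c$ if and only if $c\geq2\sqrt a$. Consequently, for every skew-symmetric $A\neq0$ and every $c\geq2\sqrt a$, there are non-constant waves of both types in which all $n$ strategies are present.
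\end{theorem}
\begin{proof}
Let $c\geq2\sqrt a$. Take $z_0=-L$ for type I and $z_0=0$ for type II. Solve \cref{eqn:Profile} forwards with $u(z_0)=\zeta\in\Delta$ and $u'(z_0)=0$. Since $\LL\sum_iu_i=-u^TAu=0$, we have $\sum_iu_i\equiv1$. Components with $\zeta_i=0$ vanish identically. While the others remain positive, $u\in\Delta$ and each $\psi_i$ is convex by \cref{eqn:Psi}. As $\psi_i'(z_0)\geq0$, they never reach zero. The solution therefore exists and stays in $\Delta$ for all $z\geq z_0$.

For type II, take $\zeta=\xi$ and extend the solution evenly. For type I, the map $\zeta\mapsto u(0)$ is continuous and sends each face of $\Delta$ into itself. It is therefore onto, by a standard consequence of Brouwer's theorem. Choose $\zeta$ with $u(0)=\xi$ and let $L\to\infty$.

Conversely, let $a_{ij}=a$. A wave through $(e_i+e_j)/2$ is non-constant and has support $\{i,j\}$. \cref{thm:Minimal}(b), applied to this $2\times2$ game, gives $c\geq2\sqrt a$. For the last assertion, take an interior $\xi$ with $A\xi\neq0$.
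\end{proof}

\subsection{Examples}
\emph{Two strategies.} Let $a_{21}=r>0$, as in \cite{G23}. \cref{thm:Ends}(a) gives the known fronts. When $B,C>0$, the proportion $v=u_2$ solves
\begin{equation*}
v''+c\tanh(cz/2)\,v'+rv(1-v)=0.
\end{equation*}
For $c\geq2\sqrt r$, \cref{thm:Ends}(b) gives fronts of both orientations. It also gives a two-parameter family of pulses with $v(\pm\infty)=0$, in which the dominant strategy is carried along by the advancing population without ever spreading. For $c<2\sqrt r$ there are no non-constant waves.

\emph{Rock-paper-scissors.} Let the three winning payoffs be $r_1,r_2,r_3>0$. The rest points are the vertices and the interior equilibrium. Non-constant waves containing all three strategies therefore exist if and only if $c\geq2\sqrt{\min_ir_i}$.

\emph{Odd Volterra lattices.} Let $n=2k+1\geq3$ and $(Au)_i=u_{i-1}-u_{i+1}$, with indices modulo $n$. The inequalities $p_{i-1}\leq p_{i+1}$ force $p$ to be uniform, so \cref{thm:Minimal}(b) applies with $T$ the set of all strategies. Any other rest point $q$ has a zero coordinate. Its support contains no two neighbours, since $(Aq)_i\neq0$ at the end of a maximal run of two or more. Hence $q$ has at most $k$ non-zero coordinates.

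Let $\rho=\max_i(Aq)_i$, and list the coordinates cyclically as $q_0,q_2,q_4,\dots$. Each exceeds the next by at most $\rho$, so $1\leq\rho(1+2+\dots+k)$. Equality holds for the rest point with $q_{2j}=(k-j)\rho$ for $0\leq j<k$ and all other coordinates zero. Thus $\rho_*=2/[k(k+1)]$, and non-constant waves containing all $n$ strategies exist, for either type, if and only if
\begin{equation*}
c\geq\sqrt{\frac{32}{n^2-1}}.
\end{equation*}
For $n\geq5$ this is below the speed $2$ at which one pure strategy invades another. By \cref{lem:Wake}, no non-constant type I wave is periodic. This agrees with the expectation in \cite{VG26} for periodic waves at zero bias, although non-periodic waves exist.

\section{Asymptotic Behaviour in Finite Regions}\label{sec:Finite}
The two conjectures of \cite{G23} concern the interval $[0,1]$ with the stationary population $M=\alpha x+\beta$, where $\beta>0$ and $\alpha+\beta>0$. Both follow from the maximum principle, and we prove them for any number of strategies.

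\subsection{Dirichlet Boundary Conditions}
Stationary solutions of \cref{eqn:PDE} satisfy \cref{eqn:Profile} with $\phi=M$. \cref{lem:Key} used only the relation $\phi''=\mu^2\phi$, so it applies with $\mu=0$.

\begin{proposition}
Let $q$ be a rest point with $0<\rho=\max_i(Aq)_i<\pi^2$. Every stationary solution with values in $\Delta$ and $u(1)=q$ satisfies
\begin{equation*}
V_q(u(x))\leq\frac{\beta}{\alpha x+\beta}\cdot\frac{\sin\left(\sqrt\rho\,(1-x)\right)}{\sin\sqrt\rho}.
\end{equation*}
Hence $u\to q$ locally uniformly on $(0,1]$ as $\alpha\to\infty$.
\end{proposition}
\begin{proof}
By \cref{eqn:Convex}, $\Psi=MV_q(u)$ satisfies $\Psi''+\rho\Psi\geq0$, with $\Psi(0)\leq\beta$ and $\Psi(1)=0$. The maximum principle holds because $\rho<\pi^2$.
\end{proof}
For $n=2$, $a_{21}=1$ and $q=e_1$, we have $V_q(u)=u_2$ and $\rho=1$. This proves Conjecture 1 of \cite{G23}, with the rate $O(1/\alpha)$.

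\subsection{Neumann Boundary Conditions}
\begin{proposition}
Suppose $a_{ni}\geq r>0$ for all $i<n$. Let $u$ be a $\Delta$-valued solution of \cref{eqn:PDE} with $u_x=0$ at $x=0,1$, and suppose $u_n(\cdot,0)>0$ on a set of positive measure. Then $1-u_n=O(e^{-rt})$ uniformly in $x$.
\end{proposition}
\begin{proof}
The strong maximum principle and Hopf's lemma give $u_n(\cdot,1)\geq\epsilon$ for some $\epsilon>0$. Since $(Au)_n\geq r(1-u_n)$, comparison shows that for $t\geq1$ the function $u_n$ lies above the solution of $\dot v=rv(1-v)$ with $v(1)=\epsilon$.
\end{proof}
The case $n=2$ is Conjecture 2 of \cite{G23}, whose positivity hypothesis has to be read in this sense for discontinuous data.

\section{Conclusion}\label{sec:Conclusion}
Travelling waves occur in the finite population spatial replicator for every non-zero skew-symmetric game, and their speed thresholds can be read off from invasion rates at rest points. The reason is that $V_q(u)$ is a Fisher-KPP subsolution whose growth rate is exactly the largest invasion rate at $q$. Keeping the constant term in the population profile produces a second family of waves, which joins every pair of rest points.

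Several questions remain. We have not addressed uniqueness for given amplitudes, or stability. For type I we have prescribed either end state, but the exact set of speeds with both ends prescribed is not known in general. Nor have we found the least speed of waves containing all strategies when the equilibrium is non-unique or lies on the boundary. Finally, the calculation in \cref{lem:Key} also applies to time-dependent solutions in any dimension, so it may be useful for populations that are not themselves travelling waves.

\end{document}
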